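\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\WF}{W\!F_a}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{ass}{Assumption A}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Analytic Wave Front Set for Long Range Schr\"odinger Equations -- An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martinez, Nakamura and Sordoni characterized the analytic wave front set of $e^{-itH}u_0$ by means of a modified free evolution, when $H$ is an analytic long range perturbation of the Laplacian. We give an elementary proof of their theorem in its full generality. A phase factor and a change of variables transform the Schr\"odinger equation, exactly, into a differential equation on a fixed ball, with analytic coefficients of size $\cO(s^{-2})$ at time $s$. For such an equation, propagation of analytic singularities follows from Gronwall's lemma applied to Gaussian moments. No calculus of pseudodifferential or Fourier integral operators is used.
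\end{abstract}

\section{Introduction}

This paper deals with the analytic singularities of $e^{-itH}u_0$, where $H$ is a Schr\"odinger operator on $\R^n$ with an asymptotically flat metric, a sublinear magnetic potential and a subquadratic electric potential.

\medskip
For microlocal smoothing effects we refer to \cite{CKS} in the $C^\infty$ category and to \cite{RoZu,MNS1} in the analytic one. Characterizations of the $C^\infty$ wave front set can be found in \cite{HaWu,Na,HoNa}, and \cite{FuIt} contains a recent bibliography. The analytic wave front set was characterized by Martinez, Nakamura and Sordoni, in \cite{MNS2} for short range perturbations and in \cite{MNS3} for long range ones. Our purpose is to give a simpler proof of the latter result.

\medskip
The only previous proof known to us is that of \cite{MNS3}. As in \cite{Na}, the equation is conjugated there by $e^{iW(s,hD)/h}$, where $W$ solves a Hamilton--Jacobi equation in momentum space and $0\le s\le |t|/h$. The conjugated operator is not local. Its study requires an analytic symbolic calculus on domains of size $\jap s$, with deformations of $4n$-dimensional contours of the same size. A second eikonal equation, two more Fourier integral operators and a parametrix then lead to an energy estimate.

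\medskip
Here we conjugate in position space. The model is the pseudo-conformal transformation: if $ih\pa_su=\frac12(hD_x)^2u$, then
\[
v(s,y)=s^{n/2}e^{-isy^2/2h}u(s,sy)\quad\text{solves}\quad ih\pa_sv=\frac1{2s^2}(hD_y)^2v .
\]
For a general $H$, we take as phase the Legendre transform of $W$, and as coordinates $y$ the labels of its characteristics. The result is still a \emph{differential} equation with coefficients $\cO(s^{-2})$, and the non-trapped trajectory becomes a bounded one. Thus the problem is local, and we solve it by a direct estimate on moments. The modified free evolution is needed only at the final time. It is never composed with another operator or differentiated in time. Apart from the description of $\WF$ by the Bargmann transform, which we take as a definition, the proof uses no result of microlocal analysis and no asymptotic expansion.

\medskip
Several ingredients come from earlier work. Position space modifiers in long range scattering are due to Yafaev \cite{Ya} and Derezi\'nski--G\'erard \cite{DeGe}. Together with the pseudo-conformal transformation, they are also used for nonlinear problems \cite{GiVe,KaMi}. The function $W$ and the asymptotic data $(x_+,\xi_+)$ are those of \cite{Na,MNS3}, and we reprove what we need about them. Propagation of analyticity along real bicharacteristics is classical \cite{Ho,Ha,Sj,Ma}. Our Proposition \ref{prop-local} is a uniform version of it, with a proof in the spirit of the Cauchy--Kovalevskaya and Holmgren theorems. Proposition \ref{prop-G} is a variant of the complex Fourier inversion formula of \cite{Sj}.

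\medskip
The theorem is stated in Section \ref{sec-result}. Section \ref{sec-prelim} presents the local propagation result and an estimate on the classical flow. The modified free evolution is studied in Section \ref{sec-mod}, the equation is conjugated in Section \ref{sec-conj}, and the theorem is deduced in Section \ref{sec-proof}. The two appendices prove general facts that do not involve $H$: the local propagation result (Appendix \ref{appA}), and a comparison between position and momentum representations (Appendix \ref{appB}).

\section{Notations and result}\label{sec-result}

With $D=-i\nabla$, $A=(a_{j,k})_{1\le j,k\le n}$ and $a=(a_1,\dots,a_n)$, let
\[
H=\tfrac12D\cdot A(x)D+\tfrac12\bigl(a(x)\cdot D+D\cdot a(x)\bigr)+a_0(x).
\]

\begin{ass}
On $\R^n$ the coefficients are real, and $A(x)$ is symmetric and positive definite. For some $\nu>0$ and $\sigma\in(0,1]$, they extend holomorphically to $\Gamma_\nu=\{x\in\C^n:|\Im x|<\nu\jap{\Re x}\}$, where
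\[
A(x)-I=\cO(\jap x^{-\sigma}),\qquad a(x)=\cO(\jap x^{1-\sigma}),\qquad a_0(x)=\cO(\jap x^{2-\sigma}).
\]
\end{ass}

We also write $H$ for the selfadjoint realization on $L^2(\R^n)$. Let
\[
\T u(z)=\int e^{-(z-y)^2/2h}u(y)\,dy,\qquad \Phi_0(z)=\tfrac12|\Im z|^2\qquad(z\in\C^n).
\]
A quantity is \emph{exponentially small} if it is $\cO(e^{-\delta/h})$ for some $\delta>0$ as $h\to0_+$. The notation ``$F\sim0$ in $H_{\Phi_0,z_0}$'' means that $e^{-\Phi_0/h}F$ is exponentially small, uniformly near $z_0$. For $\xi\ne0$, one has $(x,\xi)\notin\WF(u)$ if and only if $\T u\sim0$ in $H_{\Phi_0,x-i\xi}$ (see \cite{Sj}).

\medskip
We now recall the objects of \cite{MNS3}. Their existence is checked in Sections \ref{sec-prelim} and \ref{sec-mod}. For $h\ge0$ and $\xi_0\ne0$, put
\begin{gather*}
q(x,\xi;h)=\tfrac12A(x)\xi\cdot\xi+h\,a(x)\cdot\xi+h^2a_0(x),\\
(x(s),\xi(s))=\exp sH_q(x_0,\xi_0).
\end{gather*}
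The point $(x_0,\xi_0)$ is \emph{forward non-trapping} if, for $h=0$, $|x(s)|\to\infty$ as $s\to+\infty$. Then, still for $h=0$, $\xi(s)$ has a limit $\xi_+\neq0$. Given a sufficiently large constant $R$, put
\begin{gather}
(X_s(y),\Xi_s(y))=\exp sH_q(Ry/|y|,y),\label{defX}\\
W(s,\xi)=R|\xi|+\int_0^sq\bigl(X_{\tau}\circ\Xi_{\tau}^{-1}(\xi),\xi;h\bigr)\,d\tau,\label{defW}
\end{gather}
and $\widetilde W(s,\xi)=W(s,\xi)-R|\xi|$. The asymptotic position is
\begin{equation}\label{defx+}
x_+=\lim_{h\to0_+}\Bigl(x(h^{-1})-\nabla_\xi W\bigl(h^{-1},\xi(h^{-1})\bigr)\Bigr)+R\frac{\xi_+}{|\xi_+|}.
\end{equation}
Finally, the modified free evolution $G_0(s)=e^{i\widetilde W(s,hD_z)/h}$ is defined by
\begin{equation}\label{defG}
G_0(s)F(z)=\frac1{(2\pi h)^n}\int_{\gamma(s,z)}e^{i((z-y)\cdot\eta+\widetilde W(s,\eta))/h}F(y)\,dy\,d\eta .
\end{equation}
Here $\gamma(s,z)$ is the contour of \cite[Section 4.2]{MNS3}. With $\zeta=-\Im z$ and $M=\jap s^{-1}\nabla_\xi^2W(s,\zeta)$, it is parametrized by
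\begin{equation}\label{contour}
y=z+\nabla_\xi\widetilde W(s,\zeta)-\jap s\alpha-i\beta,\qquad
\eta=\zeta+\beta+i\jap s^{-1}(\alpha+M\beta),
\end{equation}
where $\alpha,\beta\in\R^n$, $|\alpha|+|\beta|\le r$, and $r>0$ is a sufficiently small constant.

\begin{thm}[{\cite[Theorem 2.1]{MNS3}}]\label{main}
Let Assumption A hold and let $(x_0,\xi_0)$ be forward non-trapping. For all $t<0$ and $u_0\in L^2(\R^n)$,
\[
(x_0,\xi_0)\notin\WF(e^{-itH}u_0)\iff e^{i\widetilde W(-t/h,hD_z)/h}\,\T u_0\sim0\ \text{ in }H_{\Phi_0,x_+-i\xi_+}.
\]
\end{thm}

\begin{rem}
In \cite{MNS3}, $W$ is defined for $|\xi|>\delta_0$ with $\delta_0>0$ arbitrary, and it is assumed that $|\xi_+|>\delta_0$. Only the values of $W$ near $\xi_+$ enter the statement, so we have no need for $\delta_0$.
\end{rem}

\begin{rem}
Complex conjugation reverses time and changes $a$ into $-a$. This gives the corresponding statement for backward non-trapping points and $t>0$.
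\end{rem}

\section{Preliminaries}\label{sec-prelim}

We fix $T=-t>0$, and put $s_h=T/h$ and $u(s)=e^{i(T-hs)H}u_0$. Then
\begin{equation}\label{eq-u}
ih\pa_su=h^2Hu,\qquad u(0)=e^{-itH}u_0,\qquad u(s_h)=u_0 .
\end{equation}
From now on $h$ is small, and functions, points and intervals may depend on it. The words \emph{bounded} and \emph{fixed} are meant uniformly in $h$. A function is \emph{uniformly analytic} near $y_0$ if it is holomorphic and bounded on a complex ball of fixed radius centered at $y_0$. It is \emph{tempered} if its $L^2$ norm is $\cO(h^{-N})$ for some $N$. Functions given on a real ball are extended by zero.

\medskip
Let $(x,\xi)\in\R^{2n}$ be bounded. We call a tempered function $v$ \emph{negligible at} $(x,\xi)$ if $e^{-\Phi_0/h}\T v$ is exponentially small on a ball of fixed radius centered at $x-i\xi$. This property is not affected by moving $(x,\xi)$ by $o(1)$, or by multiplying $v$ by a power of $h$. Write $\F_kv(\xi)=(2\pi k)^{-n/2}\int e^{-ix\cdot\xi/k}v(x)\,dx$. We have
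\begin{gather}
(e^{-\Phi_0/h}\T v)(x-i\xi)=\int e^{i(x-y)\cdot\xi/h-(x-y)^2/2h}v(y)\,dy,\nonumber\\
\T v(z)=\int e^{(iz\cdot\xi-\xi^2/2)/h}\F_hv(\xi)\,d\xi=e^{-z^2/2h}\,\T\F_hv(iz).\label{TF}
\end{gather}
Hence negligibility of $v$ at $(x,\xi)$ depends only on the values of $v$ on a fixed ball around $x$, and it is equivalent to the negligibility of any one of
\begin{equation}\label{sym}
e^{-i\xi\cdot y/h}v(x+y)\ \text{ at }(0,0),\qquad \bar v\ \text{ at }(x,-\xi),\qquad \F_hv\ \text{ at }(\xi,-x).
\end{equation}

The next two statements are proved in Appendix \ref{appA}. In the first one, the length of the interval need not be bounded.

\begin{prop}\label{prop-local}
Let $m\ge0$ be continuous on $I=[s',s'']$, with $\int_Im=\cO(1)$. Let $p(s,y,\eta)$ and $p_1(s,y,\eta)$ be polynomials of degree at most $2$ in $\eta$ with smooth coefficients, $p$ being real. Let $\rho(s)=(y(s),\eta(s))$, $s\in I$, be a bounded real integral curve of $H_p$. Assume that, for a fixed $r_0>0$, the coefficients are holomorphic in $y$ and $\cO(m(s))$ on the complex ball $|y-y(s)|<r_0$. Let $v\in C(I;L^2)$ be uniformly tempered and satisfy, as a distribution,
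\[
ih\pa_sv=(p+hp_1)(s,y,hD_y)v\qquad\text{for }|y-y(s)|<r_0,
\]
where derivatives stand to the right of the coefficients. Then $v(s')$ is negligible at $\rho(s')$ if and only if $v(s'')$ is negligible at $\rho(s'')$.
\end{prop}

\begin{lem}\label{lem-inv}
{\rm(a)} If $v$ is negligible at $(y_0,\eta)$ and $c$ is uniformly analytic near $y_0$, then $cv$ is negligible at $(y_0,\eta)$. The constants depend on $c$ only through its bound and the radius of its ball.

{\rm(b)} Let the map $X$ and the function $\Theta$ be uniformly analytic near $y_0$ and real at real points. Assume that the symmetric part of $X'(y_0)$ has a fixed positive lower bound. Then $v$ is negligible at $(X(y_0),\xi)$ if and only if $e^{i\Theta/h}\,v\circ X$ is negligible at $\bigl(y_0,\,{}^tX'(y_0)\xi+\nabla\Theta(y_0)\bigr)$.
\end{lem}

We turn to the flow of $q$. The value $h=0$ is allowed, with $s_h=\infty$.

\begin{lem}\label{lem-flow}
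There is $\eps_0>0$, and for each $\mu\in(0,\eps_0]$ there is $R_\mu\ge1$, with the following property. Fix $\omega\in\R^n\setminus0$, $L\ge R_\mu/|\omega|$ and $T>0$. For $h$ small enough, every complex trajectory $(\tilde x,\tilde\xi)$ of $H_q$ with
\[
|\tilde x(0)/L-\omega|\le\eps_0|\omega|,\qquad|\tilde\xi(0)-\omega|\le\eps_0|\omega|
\]
exists in $\Gamma_\nu\times\C^n$ for $0\le s\le s_h$, and satisfies there
\[
|\tilde\xi(s)-\tilde\xi(0)|\le\mu|\omega|,\qquad|\pa_s\tilde x(s)-\tilde\xi(0)|\le\mu|\omega| .
\]
\end{lem}

\begin{proof}
Since $q(x,\lambda\xi;\lambda h)=\lambda^2q(x,\xi;h)$, we may rescale and assume $|\omega|=1$. For $\eps_0$ small and $\ell\ge1$, Assumption A and Cauchy's inequalities give
\begin{equation}\label{symb}
|\pa_x^\alpha\pa_\xi^\beta(q-\xi^2/2)|\le C_{\alpha\beta}\,\ell^{-\sigma-|\alpha|}(1+h^2\ell^2)
\end{equation}
in the region $|x/\ell-\omega|\le3\eps_0$, $|\xi-\omega|\le3\eps_0$. As long as the trajectory lies in this region with $\ell=L+s$, Hamilton's equations bound the two quantities in the conclusion by $C(L^{-\sigma}+h^2(L+s)^{2-\sigma})$. This is at most $\mu$ if $L$ is large, $s\le s_h$ and $h$ is small. The trajectory then lies in the same region with $2\eps_0$ in place of $3\eps_0$, so it cannot leave it.
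\end{proof}

Consider the trajectory issued from $(x_0,\xi_0)$, first for $h=0$. The energy $q>0$ is conserved, so $\xi(s)$ is bounded and $\pa_s^2|x|^2=4q+\cO(\jap x^{-\sigma})$. By the non-trapping condition, $|x(s)|\ge s/C$ for large $s$, and so $\pa_s\xi=\cO(s^{-1-\sigma})$. Thus $\xi_+$ exists, $|\xi_+|^2=2q$, and $x(s)/s\to\xi_+$. At a fixed large time $L$ the trajectory is continuous in $h$, and from that time on Lemma \ref{lem-flow} applies with $\omega=\xi_+$. Therefore, for each $\delta>0$ there is $L$ such that, for $h$ small enough,
\begin{equation}\label{outgoing}
|x(s)/s-\xi_+|+|\xi(s)-\xi_+|<\delta\qquad(L\le s\le s_h).
\end{equation}
In particular $\xi(s_h)\to\xi_+$ as $h\to0_+$.

\section{Construction of the modified free evolution}\label{sec-mod}

\subsection{The classical evolution}

Let $\eps=\eps_1|\xi_+|$ and $B_j=\{y\in\C^n:|y-\xi_+|<j\eps\}$. In \eqref{defX} and \eqref{defW}, the Euclidean norm is continued holomorphically to $B_4$. If $\eps_1$ is small in terms of $\eps_0$, and $R\ge R_\mu$ with $\mu=\eps_1/20$, then Lemma \ref{lem-flow} applies to \eqref{defX} with $\omega=\xi_+$ and $L=R/|\xi_+|$. Hence, for a fixed large $s_1$ and all $y\in B_4$,
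\begin{equation}\label{close}
\begin{aligned}
|\Xi_s(y)-y|&\le\eps/10&&(0\le s\le s_h),\\
|X_s(y)/s-y|&\le\eps/10&&(s_1\le s\le s_h).
\end{aligned}
\end{equation}
By Cauchy's inequalities, the differentials of $\Xi_s$ and $X_s/s$ are within $1/10$ of $I$ on $B_3$. So these maps are injective on $B_3$. By the contraction principle they have holomorphic inverses on $B_2$, real at real points.

It follows that \eqref{defW} defines a holomorphic function on $B_2$, real at real points and of size $\cO(\jap s)$. Put $\hat x=X_s\circ\Xi_s^{-1}$. The graph of $\hat x$ is Lagrangian, since this is so at $s=0$. Thus $\hat x'$ is symmetric, and differentiating $\hat x(s,\Xi_s)=X_s$ in $s$ gives
\begin{equation}\label{xhat}
\pa_s\hat x=\pa_\xi q(\hat x,\xi)+\hat x'\,\pa_xq(\hat x,\xi)=\nabla_\xi\bigl[q(\hat x,\xi)\bigr].
\end{equation}
Writing $\nabla W$ and $W''$ for derivatives in $\xi$, we conclude that on $B_2$
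\begin{equation}\label{HJ}
\nabla W=X_s\circ\Xi_s^{-1},\quad\ \pa_sW=q(\nabla W,\xi),\quad\ \|W''/s-I\|\le\tfrac12\ \text{ if }s\ge s_1 .
\end{equation}
By \eqref{outgoing}, we can enlarge $s_1$ so that $x(s)/s$ and $\xi(s)$ lie in $B_{1/2}$ for $s_1\le s\le s_h$.

\begin{lem}\label{lem-b}
The function $b(s)=x(s)-\nabla W(s,\xi(s))$ is bounded on $[s_1,s_h]$, and $b(s_h)$ has a limit $b_+$ as $h\to0_+$, independent of $T$. In particular the limit \eqref{defx+} exists, and $x_+=b_++R\xi_+/|\xi_+|$.
\end{lem}

\begin{proof}
Hamilton's equations and \eqref{xhat} give
\[
\pa_sb=\pa_\xi q(x,\xi)-\pa_\xi q(x-b,\xi)+W''\bigl(\pa_xq(x,\xi)-\pa_xq(x-b,\xi)\bigr).
\]
The segment $[x-b,x]$ lies in $sB_1$, and $hs\le T$. So \eqref{symb} yields $|\pa_sb|\le Cs^{-1-\sigma}|b|$. By Gronwall's lemma $b$ is bounded, and then $|b(s')-b(s)|\le Cs^{-\sigma}$ for $s\le s'\le s_h$. For fixed $s$, $b(s)$ is continuous at $h=0$. Hence $b(s_h)$ tends to $b_+=\lim_{s\to\infty}b(s)|_{h=0}$.
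\end{proof}

\subsection{The quantum evolution}

We check that \eqref{defG} is an ordinary Fourier multiplier seen through $\T$. In this subsection $s=s_h$, and we omit it from $\widetilde W$. Put
\[
u_+=\F_h^{-1}\bigl(\mathbf 1_{B_1\cap\R^n}\,e^{i\widetilde W/h}\F_hu_0\bigr).
\]

\begin{prop}\label{prop-G}
The function $e^{-\Phi_0/h}\bigl(G_0(s_h)\T u_0-\T u_+\bigr)$ is exponentially small, uniformly for $\zeta=-\Im z\in B_{1/2}$.
\end{prop}

\begin{proof}
For real $\xi$ let $e_\xi(y)=e^{(iy\cdot\xi-\xi^2/2)/h}$, so that $h\log|e_\xi(y)|=\Phi_0(y)-|\xi+\Im y|^2/2$. By \eqref{TF}, we have to compare $G_0e_\xi$ with $e^{i\widetilde W(\xi)/h}e_\xi$.

The function $\widetilde W$ is real at real points, its derivatives are $\cO(s)$, and $\widetilde W''-W''=\cO(1)$. On the contour \eqref{contour}, Taylor's formula at $\zeta$ therefore gives
\begin{align*}
&\Phi_0(y)-\Phi_0(z)-\Im\bigl((z-y)\cdot\eta+\widetilde W(\eta)\bigr)\\
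&\qquad=-\tfrac12|\beta|^2-|\alpha+M\beta|^2+\cO\bigl((r+s^{-1})(|\alpha|+|\beta|)^2\bigr)\le-c(|\alpha|+|\beta|)^2,
\end{align*}
with $c>0$ fixed, because $M$ is bounded. So the integrand $\mathcal I$ of $G_0e_\xi(z)$ satisfies
\begin{equation}\label{integrand}
h\log|\mathcal I|\le\Phi_0(z)-c(|\alpha|+|\beta|)^2-\tfrac12|\xi-\zeta-\beta|^2\le\Phi_0(z)-c'|\xi-\zeta|^2 .
\end{equation}
All contours in this proof have volume $\cO(h^{-N})$. By the Cauchy--Schwarz inequality, the frequencies $|\xi-\zeta|\ge\delta$ thus contribute an exponentially small amount to both terms, for any fixed $\delta>0$.

Let now $|\xi-\zeta|\le\delta$, with $\delta$ small compared to $r$ and $\eps$. We have
\[
\mathcal I=e^{i\widetilde W(\xi)/h}e_\xi(z)\,e^{iY\cdot\theta/h},\quad\theta=\eta-\xi,\quad Y=z-y+\int_0^1\nabla\widetilde W(\xi+\tau\theta)\,d\tau ,
\]
and $dy\,d\eta=\pm dY d\theta$. The map $(\alpha,\beta)\mapsto\theta$ is an affine bijection from $\R^{2n}$ to $\C^n$. Hence the contour is a graph $Y=Y(\theta)$ over a convex body $\Omega\subset\C^n$, which contains the ball $|\theta|\le\delta/s$. On $\pa\Omega$, \eqref{integrand} gives $\Im(Y\cdot\theta)\ge cr^2-\delta^2/2\ge\delta^2$. The lower bound $\delta^2$ also holds on $\pa\Omega$ for the graph $Y=is^2\bar\theta$, and therefore for all convex combinations of the two graphs. By Stokes' formula, up to exponentially small errors,
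\[
\frac1{(2\pi h)^n}\int e^{iY\cdot\theta/h}\,dY d\theta=\pm\Bigl(\frac{s^2}{\pi h}\Bigr)^n\int_\Omega e^{-s^2|\theta|^2/h}\,d\Re\theta\,d\Im\theta=\pm1 .
\]
The orientation of $\gamma(s,z)$ is the one for which the overall sign is $+$. Integrating against $\F_hu_0(\xi)$ completes the proof.
\end{proof}

\section{The conjugated evolution equation}\label{sec-conj}

For $s_1\le s\le s_h$, let $S(s,\cdot)$ be the Legendre transform of $W(s,\cdot)$:
\[
S(s,\nabla W(s,\xi))=\xi\cdot\nabla W(s,\xi)-W(s,\xi)\qquad(\xi\in B_2).
\]
At $x=\nabla W(s,\xi)$ one has $\nabla S=\xi$ and $\pa_sS=-\pa_sW$. With $V=\pa_\xi q(x,\nabla S)=A\nabla S+ha$, it follows from \eqref{HJ} that
\begin{equation}\label{HJS}
\pa_sS+q(x,\nabla S)=0,\qquad\nabla S\circ X_s=\Xi_s,\qquad\pa_sX_s=V\circ X_s .
\end{equation}
On $B_1$, define
\[
J=\det X_s',\qquad E=(X_s')^{-1}A(X_s)\,{}^t(X_s')^{-1}.
\]
By \eqref{close}, the functions $(J/s^n)^{\pm1/2}$ and $s^2E$ are holomorphic and bounded there, together with their derivatives in $y$. For real $y\in B_1$, we put
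\[
v(s,y)=J(s,y)^{1/2}\,\bigl(e^{-iS/h}u\bigr)(s,X_s(y)).
\]

\begin{prop}\label{prop-conj}
One has $\|v(s)\|_{L^2}\le\|u_0\|_{L^2}$, and, on $B_1\cap\R^n$,
\begin{equation}\label{eq-v}
ih\pa_sv=\tfrac12J^{-1/2}\,hD_y\cdot JE\,hD_y\bigl(J^{-1/2}v\bigr).
\end{equation}
The right-hand side has the form $(p+hp_1)(s,y,hD_y)v$, where $p=\frac12E\eta\cdot\eta$ and the coefficients of $p$ and $p_1$ are holomorphic and $\cO(s^{-2})$ on $B_1$.
\end{prop}

\begin{proof}
The norm bound is a change of variables. Since $q$ is a polynomial of degree $2$ in $\xi$,
\[
e^{-iS/h}h^2He^{iS/h}=q(x,\nabla S)-ih\bigl(V\cdot\nabla+\tfrac12\operatorname{div}V\bigr)+\tfrac12hD\cdot A\,hD .
\]
By \eqref{eq-u} and \eqref{HJS}, the function $\tilde u=e^{-iS/h}u$ solves
\[
ih\bigl(\pa_s+V\cdot\nabla+\tfrac12\operatorname{div}V\bigr)\tilde u=\tfrac12hD\cdot A\,hD\,\tilde u .
\]
Substitute $x=X_s(y)$. As $\pa_sX_s=V\circ X_s$ and $\pa_sJ=J\,(\operatorname{div}V)\circ X_s$, the left-hand side becomes $ihJ^{-1/2}\pa_sv$. The operator $D_x\cdot AD_x$ becomes $J^{-1}D_y\cdot JED_y$. This proves \eqref{eq-v}. The last assertion follows because $J$ can be replaced by $J/s^n$ in \eqref{eq-v}.
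\end{proof}

In the new coordinates, the trajectory $(x(s),\xi(s))$ is described by
\[
y(s)=X_s^{-1}(x(s)),\quad\ \zeta(s)=\Xi_s(y(s)),\quad\ \eta(s)={}^tX_s'(y(s))\bigl(\xi(s)-\zeta(s)\bigr).
\]
By \eqref{close}, $y(s)$ and $\zeta(s)$ stay in $B_{3/4}$.

\begin{lem}\label{lem-traj}
The curve $\rho(s)=(y(s),\eta(s))$, $s_1\le s\le s_h$, is a bounded integral curve of $H_p$. At $s=s_h$, as $h\to0_+$,
\begin{equation}\label{limit}
\zeta\to\xi_+,\qquad W''(s_h,\zeta)(\xi-\zeta)\to-b_+ .
\end{equation}
\end{lem}

\begin{proof}
Under the substitution $x=X_s(y)$, $\xi=\nabla S(s,x)+{}^tX_s'(y)^{-1}\eta$, \eqref{HJS} gives
\[
\xi\cdot dx-q\,ds=\eta\cdot dy-p\,ds+dS .
\]
So integral curves of $H_q$ correspond to integral curves of $H_p$. Next, $b=\nabla W(s,\zeta)-\nabla W(s,\xi)$ is bounded by Lemma \ref{lem-b}. By \eqref{HJ}, $|\xi-\zeta|\le2|b|/s=\cO(s^{-1})$. Hence $\eta(s)$ is bounded, and Taylor's formula gives $W''(s,\zeta)(\xi-\zeta)=-b+\cO(s^{-1})$. Since $\xi(s_h)\to\xi_+$ and $b(s_h)\to b_+$, we obtain \eqref{limit}.
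\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

With $S$ and $W$ taken at time $s_h$, define near $\xi_+$
\[
f=\bigl(e^{-iS/h}u_0\bigr)\circ\nabla W,\qquad g=e^{iW/h}\F_hu_0 .
\]
We show that each of the following statements is equivalent to the next.
\begin{enumerate}
\item[(1)] $u(0)$ is negligible at $(x_0,\xi_0)$.
\item[(2)] $v(s_1)$ is negligible at $\rho(s_1)$.
\item[(3)] $v(s_h)$ is negligible at $\rho(s_h)$.
\item[(4)] $f$ is negligible at $(\xi_+,-b_+)$.
\item[(5)] $g$ is negligible at $(\xi_+,-b_+)$.
\item[(6)] $u_+$ is negligible at $(x_+,\xi_+)$.
\end{enumerate}

\noindent$(1)\Leftrightarrow(2)$. Proposition \ref{prop-local} applies to \eqref{eq-u} on the fixed interval $[0,s_1]$, with $p=q$ and $m=1$. So (1) holds if and only if $u(s_1)$ is negligible at $(x(s_1),\xi(s_1))$. Then use Lemma \ref{lem-inv} with $X=X_{s_1}$, $\Theta=-S(s_1,X_{s_1})$ and $c=J^{\pm1/2}$.

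\medskip
\noindent$(2)\Leftrightarrow(3)$. By Proposition \ref{prop-conj} and Lemma \ref{lem-traj}, Proposition \ref{prop-local} applies to $v$ on $[s_1,s_h]$, with $m(s)=s^{-2}$.

\medskip
\noindent$(3)\Leftrightarrow(4)$. At $s=s_h$, the identity $X_s=\nabla W\circ\Xi_s$ gives
\[
v=J^{1/2}f\circ\Xi_s,\qquad\eta={}^t\Xi_s'(y)\,W''(s,\zeta)(\xi-\zeta).
\]
Use Lemma \ref{lem-inv} with $X=\Xi_s$, $\Theta=0$ and $c=(J/s^n)^{\pm1/2}$, and then \eqref{limit}.

\medskip
\noindent$(4)\Leftrightarrow(5)$. This is Lemma \ref{lem-leg}, with $k=h/s_h$, $w=W/s_h$ and $U(x)=u_0(s_hx)$. Indeed, $w$ satisfies its hypotheses by \eqref{HJ}, $w^*(x)=S(s_h,s_hx)/s_h$, and $\F_kU=s_h^{-n/2}\F_hu_0$.

\medskip
\noindent$(5)\Leftrightarrow(6)$. Near $\xi_+$ we have $\F_hu_+=e^{-iR|\xi|/h}g$. By Lemmas \ref{lem-inv}(b) and \ref{lem-b}, (5) means that $\F_hu_+$ is negligible at $(\xi_+,-x_+)$. By \eqref{sym}, this is (6).

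\medskip
Statement (1) says that $(x_0,\xi_0)\notin\WF(e^{-itH}u_0)$. By Proposition \ref{prop-G}, statement (6) says that $G_0(-t/h)\T u_0\sim0$ in $H_{\Phi_0,x_+-i\xi_+}$. The theorem follows.\qed

\appendix
\bigskip\bigskip
\centerline{\bf APPENDIX}

\section{Gaussian moments and local propagation}\label{appA}

Fix $\chi\in C_0^\infty(\{|y|<1\})$ with $0\le\chi\le1$ and $\chi=1$ for $|y|\le1/2$. For a small fixed $\kappa>0$, put
\[
\phi_\alpha(y)=\chi\Bigl(\frac y\kappa\Bigr)\Bigl(\frac y{2\kappa}\Bigr)^{\alpha}e^{-y^2/2h},\qquad
\|v\|_\kappa=\sup_{\alpha\in\mathbb N^n}\Bigl|\int\phi_\alpha v\,dy\Bigr|,\qquad\epsilon_\kappa=e^{-\kappa^2/20h}.
\]
In this appendix, the constants in $\cO(\epsilon_\kappa)$ may depend on $\kappa$. Since $\|\phi_\alpha\|_{H^2}\le C_\kappa h^{-2}\jap\alpha^22^{-|\alpha|}$, the seminorm $\|\cdot\|_\kappa$ is continuous on $H^{-2}$, and
\begin{equation}\label{tail}
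\|\phi_\alpha\|_{H^2}=\cO(e^{-\kappa^2/2h})\qquad\text{uniformly for }|\alpha|>\kappa^2/h .
\end{equation}

\begin{lem}\label{lem-mom}
{\rm(i)} One has $\|y^\beta v\|_\kappa\le(2\kappa)^{|\beta|}\|v\|_\kappa$. If $\|v\|_{H^{-1}}=\cO(h^{-N})$, then
\[
\|hD_jv\|_\kappa\le3\kappa\|v\|_\kappa+\cO(\epsilon_\kappa).
\]

{\rm(ii)} If $v$ is negligible at $(0,0)$, then $\|v\|_\kappa=\cO(\epsilon_\kappa)$ for every sufficiently small $\kappa$.

{\rm(iii)} If $v$ is tempered and $\|v\|_\kappa$ is exponentially small for some $\kappa$, then $v$ is negligible at $(0,0)$.
\end{lem}

\begin{proof}
(i) The first bound follows from $y^\beta\phi_\alpha=(2\kappa)^{|\beta|}\phi_{\alpha+\beta}$. For the second, by \eqref{tail} we need only consider $|\alpha|\le\kappa^2/h$. We have
\[
h\pa_j\phi_\alpha=\frac{h\alpha_j}{2\kappa}\,\phi_{\alpha-e_j}-2\kappa\,\phi_{\alpha+e_j}+r_\alpha,\qquad\frac{h\alpha_j}{2\kappa}\le\frac\kappa2 .
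\]
The term $r_\alpha$ contains $\pa_j\chi$, so it is supported in $|y|\ge\kappa/2$ and is $\cO(e^{-\kappa^2/10h})$ in $H^1$, uniformly in $\alpha$. Integration by parts gives the result.

\smallskip
(ii) Put $F(z)=e^{z^2/2h}\T v(z)=\int e^{(z\cdot y-y^2/2)/h}v(y)\,dy$. Negligibility at $(0,0)$ is equivalent to a bound $F=\cO(e^{-\delta/h})$ on a polydisc $|z_j|\le\delta$, for some $\delta>0$. Let $\kappa\le\min(\delta,1)$. Again we may assume $|\alpha|\le\kappa^2/h$. By Cauchy's inequalities,
\[
\Bigl|\int\Bigl(\frac y{2\kappa}\Bigr)^\alpha e^{-y^2/2h}v\,dy\Bigr|=\frac{|(h\pa)^\alpha F(0)|}{(2\kappa)^{|\alpha|}}\le C\Bigl(\frac{h|\alpha|}{2\kappa\delta}\Bigr)^{|\alpha|}e^{-\delta/h}\le Ce^{-\delta/h}.
\]
The inequality $\tau\le e^{\tau^2}$ gives $|(y/2\kappa)^\alpha|\le e^{y^2/4h}$. So inserting $\chi(y/\kappa)$ changes the integral by at most $\int_{|y|\ge\kappa/2}e^{-y^2/4h}|v|\,dy=\cO(\epsilon_\kappa)$.

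\smallskip
(iii) For $|z|\le\kappa/8$, inserting $\chi(y/\kappa)$ in $F(z)$ produces an error with the same bound. Expanding $e^{z\cdot y/h}$ in a power series, we get
\[
|F(z)|\le e^{2\kappa(|z_1|+\dots+|z_n|)/h}\|v\|_\kappa+\cO(\epsilon_\kappa).
\]
This is exponentially small on a fixed neighborhood of $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-local}]
We first move the curve to the origin. Let
\[
\tilde v(s,y)=e^{-i(\theta(s)+\eta(s)\cdot y)/h}v(s,y(s)+y),\qquad\dot\theta(s)=\eta(s)\cdot\dot y(s)-p(s,\rho(s)).
\]
By \eqref{sym}, we have to propagate the negligibility of $\tilde v(s)$ at $(0,0)$. By Hamilton's equations, $ih\pa_s\tilde v=P\tilde v$ for $|y|<r_0$, where the symbol of $P$ at $Z=(y,\eta)$ is
\[
p(s,\rho(s)+Z)-p(s,\rho(s))-\nabla p(s,\rho(s))\cdot Z+hp_1(s,\rho(s)+Z).
\]
Expanding the coefficients in Taylor series, we can write
\[
P=\sum_{|\alpha|\le2}\sum_{\beta}c_{\alpha\beta}(s)\,y^\beta(hD)^\alpha,\qquad|c_{\alpha\beta}(s)|\le C^{1+|\beta|}m(s),
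\]
with $|c_{\alpha\beta}(s)|\le Chm(s)$ when $|\alpha|+|\beta|\le1$. For $\kappa$ small and $h\le\kappa^2$, Lemma \ref{lem-mom}(i) and summation of a geometric series give
\[
\|P\tilde v(s)\|_\kappa\le m(s)\bigl(C_1\kappa^2\|\tilde v(s)\|_\kappa+\cO(\epsilon_\kappa)\bigr),
\]
where $C_1$ \emph{does not depend on $\kappa$}.

Split $I$ into a fixed number of intervals on each of which $C_1\int m\le1/40$. Let $\tau_0,\tau_1$ be the endpoints of one of them, in either order. Testing the equation against each $\phi_\alpha$, we find
\[
\|\tilde v(s)\|_\kappa\le\|\tilde v(\tau_0)\|_\kappa+\frac1h\Bigl|\int_{\tau_0}^s\|P\tilde v(\tau)\|_\kappa\,d\tau\Bigr| .
\]
By Gronwall's lemma,
\[
\|\tilde v(\tau_1)\|_\kappa\le e^{\kappa^2/40h}\bigl(\|\tilde v(\tau_0)\|_\kappa+\cO(h^{-1}\epsilon_\kappa)\bigr).
\]
If $\tilde v(\tau_0)$ is negligible at $(0,0)$, then by Lemma \ref{lem-mom}(ii) the right-hand side is $\cO(h^{-1}e^{-\kappa^2/40h})$ for $\kappa$ small. By Lemma \ref{lem-mom}(iii), $\tilde v(\tau_1)$ is negligible at $(0,0)$. We repeat this on each interval, with a new $\kappa$ each time.
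\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-inv}]
(a) By \eqref{sym}, assume $(y_0,\eta)=(0,0)$. For $\kappa$ small, the Taylor series of $c$ and Lemma \ref{lem-mom}(i) give $\|cv\|_\kappa\le C\sup|c|\,\|v\|_\kappa$. We conclude by Lemma \ref{lem-mom}(ii) and (iii).

(b) After translations, $y_0=X(y_0)=0$. For $0\le\tau\le1$, the maps $X^\tau(y)=(1-\tau)y+\tau X(y)$ are injective on a fixed complex ball, and their differentials have bounded inverses there. Put $V=((X^\tau)')^{-1}\pa_\tau X^\tau$. Then $v_\tau=e^{i\tau\Theta/h}v\circ X^\tau$ solves
\[
ih\pa_\tau v_\tau=p(\tau,y,hD)v_\tau,\qquad p=-V\cdot(\eta-\tau\nabla\Theta)-\Theta .
\]
Since $V=0$ at $y=0$, one checks that $\tau\mapsto\bigl(0,\,{}^t(X^\tau)'(0)\xi+\tau\nabla\Theta(0)\bigr)$ is an integral curve of $H_p$. Proposition \ref{prop-local} gives the result.
\end{proof}

\section{Fourier and Legendre transforms}\label{appB}

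In the next lemma the Fourier transform has a parameter $k$ of order $h^2$, while negligibility still refers to $h$.

\begin{lem}\label{lem-leg}
Let $k=h^2/T$, and let $(y_0,\eta)\in\R^{2n}$ be bounded. Let $w$ be uniformly analytic near $y_0$ and real at real points, with $w''(y_0)\ge2cI$ for a fixed $c>0$. Define $w^*$ near $\nabla w(y_0)$ by $w^*(\nabla w(y))=y\cdot\nabla w(y)-w(y)$. For $U$ tempered on $\R^n$, put
\[
f=\bigl(e^{-iw^*/k}U\bigr)\circ\nabla w,\qquad g=e^{iw/k}\F_kU .
\]
Then $f$ is negligible at $(y_0,\eta)$ if and only if $g$ is.
\end{lem}

\begin{proof}
By the inverse function theorem, $w^*$ satisfies the same hypotheses at $x_*=\nabla w(y_0)$, and $w^{**}=w$. Replacing $(w,U)$ by $(w^*,\overline{\F_kU})$ replaces $(f,g)$ by $(\bar g\circ\nabla w^*,\bar f\circ\nabla w^*)$. In view of \eqref{sym} and Lemma \ref{lem-inv}(b), it is therefore enough to prove one implication. We assume that $f$ is negligible.

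Let $r_1>0$ be small and fixed. Let $\chi$ be a smooth cutoff supported in $|\xi-y_0|<3r_1$ and equal to $1$ for $|\xi-y_0|\le2r_1$. For $z$ near $z_0=y_0-i\eta$, put
\[
\psi_z(\xi)=e^{-(z-\xi)^2/2h-\Phi_0(z)/h},\qquad\varphi_x(\xi)=w(\xi)-x\cdot\xi .
\]
Then $e^{-\Phi_0(z)/h}\T(\chi g)(z)=(2\pi k)^{-n/2}\int KU\,dx$, where
\[
K(x)=\int e^{i\varphi_x(\xi)/k}\psi_z(\xi)\chi(\xi)\,d\xi .
\]
For bounded complex $\xi$ we have $h\log|\psi_z(\xi)|\le C|\Im\xi|-|\Re(\xi-z)|^2/2$. Since $k/h\to0$, this has the following consequence. For any fixed $\delta>0$, and $z$ in a small fixed ball around $z_0$, the function $e^{i\varphi_x/k}\psi_z$ is exponentially small, uniformly in $x$, at the points where
\begin{equation}\label{small}
|\xi-y_0|\ge\delta\quad\text{and}\quad\Im\varphi_x(\xi)\ge\delta|\Im\xi| .
\end{equation}
Let $\Omega$ be the image under $\nabla w$ of the real ball $|y-y_0|\le r_1/2$. It contains a ball $|x-x_*|\le2d$ with $d>0$ fixed.

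\medskip
\emph{The region $x\notin\Omega$.} Fix $r_2\le r_1$ such that $|\nabla w-x_*|\le d$ on the complex ball $|\xi-y_0|\le2r_2$. Let $\omega=(x-x_*)/|x-x_*|$. For real $\xi$ with $|\xi-y_0|\le r_2$, and $0\le\tau\le r_2$, we have $\Im\varphi_x(\xi-i\tau\omega)\ge d\tau$. Restrict the integral defining $K$ to $|\xi-y_0|\le r_2$, and translate this ball by $-ir_2\omega$, using Stokes' formula. The discarded part, the lateral boundary and the translated ball all satisfy \eqref{small}. So $\sup_{x\notin\Omega}|K|$ is exponentially small. Moreover $\|K\|_{L^1}=\cO(h^{-N})$, by $n+1$ integrations by parts. Hence $\|K\|_{L^2(\R^n\setminus\Omega)}$ is exponentially small, and so is $\int_{\R^n\setminus\Omega}KU\,dx$.

\medskip
\emph{The region $x\in\Omega$.} Write $x=\nabla w(y)$ with $|y-y_0|\le r_1/2$. Then
\[
\varphi_x(y+\theta)=-w^*(x)+\phi(y,\theta),\qquad\phi(y,\theta)=w(y+\theta)-w(y)-\nabla w(y)\cdot\theta .
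\]
For real $y$, real $\theta$ with $|\theta|\le r_1$, and $0\le\tau\le1$,
\[
\Im\phi(y,(1+i\tau)\theta)=\tau\,w''(y)\theta\cdot\theta+\cO(\tau|\theta|^3)\ge c\tau|\theta|^2,
\]
because the Taylor remainder is real at $\tau=0$. Restrict the integral to $\xi=y+\theta$, $|\theta|\le r_1$, and deform this ball through $\xi=y+(1+i\tau)\theta$. The discarded part and the lateral boundary satisfy \eqref{small}. So, up to an exponentially small error, $K(x)=e^{-iw^*(x)/k}\psi_z(y)c_z(y)$, where
\[
c_z(y)=(1+i)^n\int_{|\theta|\le r_1}e^{i\phi(y,(1+i)\theta)/k}\,\frac{\psi_z(y+(1+i)\theta)}{\psi_z(y)}\,d\theta .
\]
This function is holomorphic on the complex ball $|y-y_0|<r_1$. There we still have
\[
\Im\phi(y,(1+i)\theta)=w''(y_0)\theta\cdot\theta+\cO(r_1|\theta|^2)\ge c|\theta|^2 .
\]
The integrand is thus at most $\exp\bigl(-cT|\theta|^2/h^2+C|\theta|/h\bigr)=\cO(1)$. Hence $c_z$ is uniformly analytic near $y_0$, uniformly in $z$.

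\medskip
We have shown that, up to an exponentially small error,
\[
\int KU\,dx=\int_{|y-y_0|\le r_1/2}\psi_z(y)\,c_z(y)\det w''(y)\,f(y)\,dy .
\]
The right-hand side is the value at $z$ of $e^{-\Phi_0/h}\T(c_z\det w''\,f)$, with $f$ restricted to that ball. By Lemma \ref{lem-inv}(a), whose constants are uniform in the multiplier, it is exponentially small for $z$ near $z_0$. Thus $g$ is negligible at $(y_0,\eta)$.
\end{proof}

\begin{thebibliography}{MNS3}

\bibitem[CKS]{CKS} W. Craig, T. Kappeler, W. Strauss, Microlocal dispersive smoothing for the Schr\"odinger equation, \emph{Comm. Pure Appl. Math.} 48 (1995), 769--860.

\bibitem[DeGe]{DeGe} J. Derezi\'nski, C. G\'erard, Long-range scattering in the position representation, \emph{J. Math. Phys.} 38 (1997), 3925--3942.

\bibitem[FuIt]{FuIt} T. Fujii, K. Ito, Characterization of spacetime singularities for the Schr\"odinger equation by initial state, arXiv:2604.02982.

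\bibitem[GiVe]{GiVe} J. Ginibre, G. Velo, Long range scattering and modified wave operators for the wave-Schr\"odinger system III, arXiv:math/0503551.

\bibitem[Ha]{Ha} N. Hanges, Propagation of analyticity along real bicharacteristics, \emph{Duke Math. J.} 48 (1981), 269--277.

\bibitem[HaWu]{HaWu} A. Hassell, J. Wunsch, The Schr\"odinger propagator for scattering metrics, \emph{Ann. of Math.} 162 (2005), 487--523.

\bibitem[HoNa]{HoNa} K. Horie, S. Nakamura, Propagation of singularities for Schr\"odinger equations with modestly long range type potentials, \emph{Publ. Res. Inst. Math. Sci.} 50 (2014), 477--496.

\bibitem[H\"o]{Ho} L. H\"ormander, Uniqueness theorems and wave front sets for solutions of linear differential equations with analytic coefficients, \emph{Comm. Pure Appl. Math.} 24 (1971), 671--704.

\bibitem[KaMi]{KaMi} M. Kawamoto, H. Mizutani, Modified scattering for nonlinear Schr\"odinger equations with long-range potentials, arXiv:2308.13254.

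\bibitem[Ma]{Ma} A. Martinez, \emph{An Introduction to Semiclassical and Microlocal Analysis}, Universitext, Springer, 2002.

\bibitem[MNS1]{MNS1} A. Martinez, S. Nakamura, V. Sordoni, Analytic smoothing effect for the Schr\"odinger equation with long-range perturbation, \emph{Comm. Pure Appl. Math.} 59 (2006), 1330--1351.

\bibitem[MNS2]{MNS2} A. Martinez, S. Nakamura, V. Sordoni, Analytic wave front set for solutions to Schr\"odinger equations, \emph{Adv. Math.} 222 (2009), 1277--1307.

\bibitem[MNS3]{MNS3} A. Martinez, S. Nakamura, V. Sordoni, Analytic wave front set for solutions to Schr\"odinger equations II -- long range perturbations, \emph{Comm. Partial Differential Equations} 35 (2010), 2279--2309. Our references are to the version arXiv:0807.4982.

\bibitem[Na]{Na} S. Nakamura, Semiclassical singularity propagation property for Schr\"odinger equations, \emph{J. Math. Soc. Japan} 61 (2009), 177--211; arXiv:math/0605742.

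\bibitem[RoZu]{RoZu} L. Robbiano, C. Zuily, Microlocal analytic smoothing effect for the Schr\"odinger equation, \emph{Duke Math. J.} 100 (1999), 93--129.

\bibitem[Sj]{Sj} J. Sj\"ostrand, Singularit\'es analytiques microlocales, \emph{Ast\'erisque} 95 (1982), 1--166.

\bibitem[Ya]{Ya} D. R. Yafaev, Wave operators for the Schr\"odinger equation, \emph{Theoret. and Math. Phys.} 45 (1980), 992--998.

\end{thebibliography}
\end{document}
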